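\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The volume monogamy conjecture for steering ellipsoids holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Take any state, pure or mixed, of $n\geqslant 4$ qubits. Let $v_1,\dots,v_{n-1}$ be the normalized volumes of the ellipsoids to which one of the qubits can steer the others. We prove that
\begin{equation*}
v_1^{2/3}+\dots+v_{n-1}^{2/3}\leqslant \frac19\left(n+3+\frac{4}{\lceil n/2\rceil}\right),
\end{equation*}
and that the bound is attained for every such $n$. For $n=4$ it equals $1$, as conjectured by Cheng, Milne, Hall and Wiseman.
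\end{abstract}

\section{Introduction}
When one of two qubits is measured, the possible conditional states of the other fill an ellipsoid in the Bloch ball, called the steering ellipsoid \cite{Ellipsoids}. Its normalized volume is its volume divided by $\frac{4\pi}{3}$. In a system of $n$ qubits the measured qubit produces $n-1$ ellipsoids, and their normalized volumes $v_1,\dots,v_{n-1}$ cannot all be large.

In 2014 Milne, Jevtic, Jennings, Wiseman and Rudolph \cite{Milne} showed that pure states of three qubits satisfy
\begin{equation*}
v_1^{1/2}+v_2^{1/2}\leqslant 1,
\end{equation*}
and derived the Coffman--Kundu--Wootters inequality from this.

In 2016 Cheng, Milne, Hall and Wiseman \cite{Conjecture} found that this relation fails for mixed states, and that it becomes true for all three-qubit states with the exponent $\frac23$. For pure states of four qubits they proved
\begin{equation}
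v_1^{2/3}+v_2^{2/3}+v_3^{2/3}\leqslant 1,
\label{eq:conjecture}
\end{equation}
and conjectured the same for mixed states. For general states of $n\geqslant 3$ qubits they obtained
\begin{equation}
v_1^{2/3}+\dots+v_{n-1}^{2/3}\leqslant \frac{n-1}{2},
\label{eq:old}
\end{equation}
which gives $\frac32$ in place of $1$ in \eqref{eq:conjecture}.

Since then the three-qubit relations have been tested experimentally \cite{Experiment}, and the volumes have been computed for families of symmetric states \cite{Symmetric}. To our knowledge, \eqref{eq:old} has remained the best general bound.

We solve an extremal problem for the spin correlations of one qubit with any number of others (Theorem \ref{th:main}). From it we obtain the conjecture \eqref{eq:conjecture} and the best possible constant in \eqref{eq:old} for every $n$ (Theorem \ref{th:volume}). This constant grows like $\frac n9$. For $n=5$ it is $\frac{28}{27}$, so four is the largest number of qubits for which the bound $1$ is valid.

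\section{The Main Result}

The correlations considered below may have either sign. If all of them are positive, we are in the setting of asymmetric quantum cloning, which Kay, Kaszlikowski and Ramanathan \cite{Cloning} treated as an eigenvalue problem on a star graph. We use the same kind of reduction. However, the maximum is in general attained with about half of the correlations negative, and the two signs have to be handled together.

Throughout this section the qubits are numbered $0,1,\dots,N$, and $\sigma^{(j)}=(\sigma^{(j)}_1,\sigma^{(j)}_2,\sigma^{(j)}_3)$ are the Pauli matrices of qubit $j$.

\begin{defn} \textbf{Spin Correlations}
For $1\leqslant j\leqslant N$ let $\tau_j$ be the swap of qubits $0$ and $j$, and let
\begin{equation*}
h_j:=-\sigma^{(0)}\cdot\sigma^{(j)}=1-2\tau_j.
\end{equation*}
The correlations of a state $\rho$ are the numbers $s_j:=\Tr(\rho h_j)\in[-1,3]$.
\end{defn}

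\begin{defn} \textbf{Highest Weight Vectors}
For $0\leqslant k\leqslant\frac{N+1}{2}$ consider the real linear combinations of the computational basis vectors with exactly $k$ ones. Those annihilated by the raising operator $\sum_i |0\rangle\langle 1|^{(i)}$ form a space $W_k$. They are the real highest weight vectors of total spin $\frac{N+1}{2}-k$.
\end{defn}

The following is a special case of the theorem of Lieb and Mattis \cite{LiebMattis}. We recall their argument, since we also need the symmetry of the eigenvector.

\begin{theorem}
\label{th:lm}
Let $N=p+q$ with $p\geqslant 1$, $q\geqslant 0$, and put $P:=\{1,\dots,p\}$, $Q:=\{p+1,\dots,N\}$. For any $w_1,\dots,w_p,\mu>0$ the largest eigenvalue of
\begin{equation}
H=\sum_{j\in P}w_jh_j-\mu\sum_{j\in Q}h_j
\label{eq:H}
\end{equation}
has a real highest weight eigenvector of total spin $\frac{|q+1-p|}{2}$ that is fixed by all permutations of $Q$.
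\end{theorem}
\begin{proof}
Restrict $H$ to the span of the basis vectors with $\lfloor\frac{N+1}{2}\rfloor$ ones. This space meets every spin multiplet, so no eigenvalue is lost. After conjugation by $\prod_{j\in P}\sigma_3^{(j)}$ the matrix of $H$ is irreducible and has non-negative off-diagonal entries. By the Perron--Frobenius theorem its top eigenvector is unique and has positive entries. In particular, it has a definite total spin and is fixed by the permutations of $Q$.

The same applies to $H':=-\sum_{i\notin P,\,j\in P}\sigma^{(i)}\cdot\sigma^{(j)}$. If $P$, its complement and the whole system have spins $J$, $K$ and $S$, then
\begin{equation}
H'=2\big(J(J+1)+K(K+1)-S(S+1)\big).
\label{eq:casimir}
\end{equation}
This is largest exactly for $J=\frac p2$, $K=\frac{q+1}{2}$, $S=|K-J|$. Two positive vectors are not orthogonal, so the top eigenvectors of $H$ and $H'$ have the same total spin. It remains to apply a power of the raising operator.
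\end{proof}

Define
\begin{equation*}
C_2:=9,\qquad C_N:=N+4+\frac{4}{\lfloor N/2\rfloor+1}\quad\text{for } N\neq 2.
\end{equation*}
Thus $C_1=C_2=C_3=9$, $C_4=\frac{28}{3}$, $C_5=\frac{31}{3}$ and $C_6=11$.

\begin{theorem}
\label{th:main}
For $N\geqslant 1$, the correlations of any state of the qubits $0,1,\dots,N$ satisfy
\begin{equation*}
s_1^2+\dots+s_N^2\leqslant C_N.
\end{equation*}
Equality is attained by a state that is invariant under simultaneous rotations of all the qubits.
\end{theorem}
\begin{proof}
\begin{enumerate}[leftmargin = *]

\item \textbf{Reduction to highest weight vectors:}
Let a state have the correlation vector $s=(s_1,\dots,s_N)$. The operator $\sum_j s_jh_j$ is real and commutes with simultaneous rotations. Hence its largest eigenvalue has a unit eigenvector in some $W_k$. If $s'$ is the correlation vector of this eigenvector, then
\begin{equation*}
|s|^2\leqslant s\cdot s'\leqslant |s|\,|s'|.
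\end{equation*}
So for each $N$ it is enough to prove the inequality for unit vectors $\psi\in W_k$.

Since $1+h_j=(1-\tau_j)^2$, the correlations of a unit vector $\psi$ are given by
\begin{equation}
1+s_j=\|\psi-\tau_j\psi\|^2.
\label{eq:swap}
\end{equation}
A vector in $W_1$ has amplitudes $x_0,\dots,x_N$ with sum zero, and \eqref{eq:swap} becomes
\begin{equation}
s_j=2(x_0-x_j)^2-1.
\label{eq:one}
\end{equation}
A vector in $W_2$ has amplitudes $\psi_{il}=\psi_{li}$, $i\neq l$, with $\sum_{l\neq i}\psi_{il}=0$ for each $i$, and \eqref{eq:swap} becomes
\begin{equation}
s_j=2\sum_{l\neq 0,j}(\psi_{0l}-\psi_{jl})^2-1.
\label{eq:two}
\end{equation}

\item \textbf{A quartic inequality:}
Fix $p\geqslant 1$ and put $\kappa:=1+\frac1p$. For $x=(x_0,\dots,x_p)\in\mathbb{R}^{p+1}$ define
\begin{equation}
y_j:=x_0-x_j,\qquad G(x):=\sum_{j=1}^p(y_j^4-y_j^2),\qquad\text{so that}\quad \sum_{j=1}^p(2y_j^2-1)^2=p+4G(x).
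\label{eq:G}
\end{equation}
Take the orthonormal vectors
\begin{equation*}
e:=\frac{(1,1,\dots,1)}{\sqrt{p+1}},\qquad f:=\frac{(p,-1,\dots,-1)}{\sqrt{p(p+1)}},
\end{equation*}
and decompose $x$ orthogonally:
\begin{equation}
x=Af+Be-(0,u_1,\dots,u_p),\qquad \sum_j u_j=0,\qquad U:=\sum_j u_j^2.
\label{eq:split}
\end{equation}
Then $y_j=\bar y+u_j$, where $\bar y:=\sqrt{\kappa}\,A$.

We will twice use the sign vectors
\begin{equation*}
\varepsilon_1=(1,1,1),\quad \varepsilon_2=(1,-1,-1),\quad \varepsilon_3=(-1,1,-1),\quad \varepsilon_4=(-1,-1,1).
\end{equation*}
They satisfy $\sum_j\varepsilon_j=0$ and $\sum_j\varepsilon_j\varepsilon_j^T=4I$. For $a\in\{1,2,3\}$ let $b,c$ denote the other two indices. Then
\begin{equation}
(\varepsilon_j\cdot\xi)^2=|\xi|^2+2\sum_a\varepsilon_{ja}\xi_b\xi_c,\qquad \xi\in\mathbb{R}^3.
\label{eq:signs}
\end{equation}

\begin{lemma}
\label{lem:quartic}
Put $c_2:=2$, $c_3:=1$, and $c_p:=0$ for all other $p$. If $|x|=1$ and $B=0$, then
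\begin{equation*}
G(x)\leqslant \kappa+c_pU\qquad\text{and}\qquad G(x)\leqslant 2.
\end{equation*}
If also $p\leqslant 4$, then $p+4G(x)\leqslant 9$.
\end{lemma}
\begin{proof}
We have $\bar y^2=\kappa(1-U)$, and therefore
\begin{align*}
\sum_j y_j^2&=p+1-pU,\\
\sum_j y_j^4&=(p+1)\kappa(1-U)-(p+1)\bar y^2U+6\bar y^2U+4\bar y\sum_j u_j^3+\sum_j u_j^4.
\end{align*}
Subtracting, and using $(p+1)\kappa=p+1+\kappa$, we get
\begin{equation*}
\kappa-G(x)=(\kappa+1)U+(p-5)\bar y^2U-4\bar y\sum_j u_j^3-\sum_j u_j^4.
\end{equation*}
Multiply the first term by $1=\frac{\bar y^2}{\kappa}+U$:
\begin{equation}
\kappa-G(x)=\left(p-4+\frac1\kappa\right)\bar y^2U-4\bar y\sum_j u_j^3+(\kappa+1)U^2-\sum_j u_j^4.
\label{eq:identity}
\end{equation}
Clearly $\sum_j u_j^4\leqslant U^2$. For $p\geqslant 3$ we also use the classical bound on skewness \cite{Wilkins}:
\begin{equation}
\Big(\sum_j u_j^3\Big)^2\leqslant\frac{(p-2)^2}{p(p-1)}\,U^3.
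\label{eq:skew}
\end{equation}
(At an extremum the $u_j$ take two values, with multiplicities $k$ and $p-k$. The left side then equals $\frac{(p-2k)^2}{pk(p-k)}U^3$.)

\begin{itemize}
\item If $p=1$, then $U=0$ and \eqref{eq:identity} vanishes.
\item If $p=2$, then $\sum_j u_j^3=0$ and $\bar y^2\leqslant\frac32$. So \eqref{eq:identity} is at least $-\frac43\bar y^2U\geqslant-2U$.
\item If $p=3$, then $\bar y^2\leqslant\frac43$, and \eqref{eq:identity} is at least
\begin{equation*}
U\left(-\tfrac14\bar y^2-\tfrac{4}{\sqrt6}|\bar y|\sqrt U+\tfrac43U\right)\geqslant-\tfrac34\bar y^2U\geqslant-U.
\end{equation*}
\item If $p=4$, write $u_j=\frac12\varepsilon_j\cdot\xi$ with $|\xi|^2=U$. By \eqref{eq:signs}, $\sum_j u_j^4=\frac14U^2+\sum_a\xi_b^2\xi_c^2\leqslant\frac{7}{12}U^2$. So \eqref{eq:identity} is at least
\begin{equation*}
U\left(\tfrac45\bar y^2-\tfrac{4}{\sqrt3}|\bar y|\sqrt U+\tfrac53U\right)=U\left(\tfrac{2}{\sqrt5}|\bar y|-\sqrt{\tfrac53U}\right)^2\geqslant 0.
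\end{equation*}
\item If $p\geqslant 5$, then by \eqref{eq:skew} the expression \eqref{eq:identity} is non-negative as soon as
\begin{equation*}
\left(p-4+\frac1\kappa\right)\kappa\geqslant\frac{4(p-2)^2}{p(p-1)}.
\end{equation*}
The left side exceeds $p-3$. The right side is $\frac95$ for $p=5$, is $\frac{32}{15}$ for $p=6$, and is always less than $4$.
\end{itemize}

This proves the first inequality. For $p=4$ it says that $p+4G(x)\leqslant 9$. For $p<4$, extend $x$ by zeros to a vector in $\mathbb{R}^5$. This only adds non-negative terms to the last sum in \eqref{eq:G}, so again $p+4G(x)\leqslant 9$. Hence $G(x)\leqslant 2$ for $p\leqslant 4$, while $G(x)\leqslant\kappa<2$ for $p\geqslant 5$.
\end{proof}

\item \textbf{The inequality for $N\leqslant 4$:}
On $W_0$ all $s_j=-1$. On $W_1$ we have $\sum_j s_j^2\leqslant 9$, by \eqref{eq:one} and Lemma \ref{lem:quartic}. Only the spaces $W_2$ for $N=3$ and $N=4$ are left. In both cases we use a vector $\zeta\in\mathbb{R}^3$ with
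\begin{equation*}
\zeta_1+\zeta_2+\zeta_3=0,\qquad Z:=|\zeta|^2,\qquad\text{and hence}\quad\sum_a\zeta_a^4=\tfrac12Z^2.
\end{equation*}

Let $N=3$. The unit vectors of the two-dimensional space $W_2$ are
\begin{equation*}
\psi_{01}=\psi_{23}=\zeta_1,\quad\psi_{02}=\psi_{13}=\zeta_2,\quad\psi_{03}=\psi_{12}=\zeta_3,\qquad Z=\tfrac12.
\end{equation*}
By \eqref{eq:two}, $s_a=4(\zeta_b-\zeta_c)^2-1=3-12\zeta_a^2$. Therefore
\begin{equation*}
s_1^2+s_2^2+s_3^2=27-72Z+72Z^2=9.
\end{equation*}

Let $N=4$. Two distinct sign vectors $\varepsilon_j,\varepsilon_l$ agree in exactly one coordinate $a=a(j,l)$. For fixed $j$, each $a$ arises from exactly one $l$. Given $\xi\in\mathbb{R}^3$ with $X:=|\xi|^2$, put
\begin{equation*}
\psi_{0j}=\varepsilon_j\cdot\xi,\qquad \psi_{jl}=\zeta_a-\varepsilon_{ja}\xi_a,\quad a=a(j,l).
\end{equation*}
This vector lies in $W_2$ and has squared norm $6X+2Z$. Since $\dim W_2=5$, every unit vector of $W_2$ has this form with $6X+2Z=1$.

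From $\varepsilon_l\cdot\xi=2\varepsilon_{ja}\xi_a-\varepsilon_j\cdot\xi$ we get $\psi_{0l}-\psi_{jl}=3\varepsilon_{ja}\xi_a-\varepsilon_j\cdot\xi-\zeta_a$. So, by \eqref{eq:two} and \eqref{eq:signs},
\begin{align*}
s_j&=2\Big(9X-3(\varepsilon_j\cdot\xi)^2+Z-6\sum_a\varepsilon_{ja}\xi_a\zeta_a\Big)-(6X+2Z)\\
&=6X-12\sum_a\varepsilon_{ja}(\xi_b\xi_c+\xi_a\zeta_a).
\end{align*}
Square and sum over $j$. The mixed terms $2\xi_1\xi_2\xi_3\zeta_a$ add up to zero, and we obtain
\begin{equation*}
\sum_j s_j^2=144X^2+576\sum_a\left(\xi_b^2\xi_c^2+\xi_a^2\zeta_a^2\right).
\end{equation*}
Put $\delta_a:=\xi_a^2-\frac X3$ and $\eta_a:=\zeta_a^2-\frac Z3$. Then $|\delta|^2\leqslant\frac23X^2$, $|\eta|^2=\frac16Z^2$, and
\begin{equation*}
\sum_j s_j^2=336X^2+192XZ+288\left(2\,\delta\cdot\eta-|\delta|^2\right).
\end{equation*}
On the other hand, $C_4=\frac{28}{3}(6X+2Z)^2=336X^2+224XZ+\frac{112}{3}Z^2$. So we have to show that
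\begin{equation*}
288\left(2\,\delta\cdot\eta-|\delta|^2\right)\leqslant 32XZ+\tfrac{112}{3}Z^2.
\end{equation*}
If $Z\leqslant 3X$, the left side is at most $288|\eta|^2=\frac{32}{3}Z^2+\frac{112}{3}Z^2$, which is enough. If $Z\geqslant 3X$, we use $2\,\delta\cdot\eta\leqslant\frac97|\delta|^2+\frac79|\eta|^2$. The left side is then at most $\frac{384}{7}X^2+\frac{112}{3}Z^2$, and $\frac{384}{7}X^2\leqslant 96X^2\leqslant 32XZ$.

\item \textbf{Coordinates for couplings of both signs:}
Let $P,Q$ be as in Theorem \ref{th:lm}, with $q\geqslant p-1$. Give $P$ and $\{0\}\cup Q$ their maximal spins $\frac p2$ and $\frac{q+1}{2}$, and couple them to the total spin $S:=\frac{q+1-p}{2}$. Let $g$ be the resulting real unit highest weight vector, which is unique up to sign.

The vector $g$ is symmetric in $P$ and in $\{0\}\cup Q$. By \eqref{eq:casimir} we have $H'g=p(q+3)g$, and all $p(q+1)$ terms of $H'$ have the same expectation in $g$. So the correlations of $g$ are
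\begin{equation}
s_j=1+\frac{2}{q+1}\quad(j\in P),\qquad s_j=-1\quad(j\in Q).
\label{eq:g}
\end{equation}

\begin{lemma}
\label{lem:model}
Let $q\geqslant p$, and let $W$ be the space of real highest weight vectors of total spin $S$ that are symmetric in $Q$. Then $W$ can be identified isometrically with $\mathbb{R}^{p+1}$ so that the correlations of a unit vector $x$ satisfy
\begin{equation*}
s_j=2y_j^2-1\quad(j\in P),\qquad \sum_{j\in Q}(1+s_j)=2(q+1)\left(1-(x\cdot g)^2\right).
\end{equation*}
Moreover, $g$ lies in the span of $e$ and $f$, and $\kappa\,(g\cdot f)^2=1+\frac{1}{q+1}$.
\end{lemma}
\begin{proof}
On $W$ the set $Q$ has spin $\frac q2$, and $S=\frac q2-\frac{p-1}{2}$. By the Clebsch--Gordan rule, the spin of $\{0\}\cup P$ must be $\frac{p+1}{2}$ or $\frac{p-1}{2}$. As $q\geqslant p$, each of these couples with $\frac q2$ to $S$ exactly once. Their multiplicity spaces are the trivial and the standard representation of the permutation group of $\{0\}\cup P$. Hence $W$ is the permutation representation $\mathbb{R}^{p+1}$. For $j\in P$ the swap $\tau_j$ exchanges $x_0$ and $x_j$, and \eqref{eq:swap} gives the first formula.

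Next, the spin of $\{0\}\cup Q$ on $W$ is $\frac{q+1}{2}$ or $\frac{q-1}{2}$. The operator
\begin{equation*}
\sum_{j\in Q}(1+h_j)=q-\sigma^{(0)}\cdot\sum_{j\in Q}\sigma^{(j)}
\end{equation*}
preserves $W$, and equals $0$ in the first case and $2(q+1)$ in the second. In the first case the total spin $S$ forces $P$ to have spin $\frac p2$. So the kernel of this operator on $W$ is spanned by $g$, which gives the second formula.

Finally, $g$ is symmetric in $P$, so it lies in the span of $e$ and $f$. For $x=g$ we thus have $y_j^2=\kappa(g\cdot f)^2$. Comparing the first formula with \eqref{eq:g} gives the value of this number.
\end{proof}

\item \textbf{A trade-off between the two signs:}
The correlations in $P$ can exceed the value \eqref{eq:g}, but then those in $Q$ move away from $-1$. The next Lemma compares the two effects.

\begin{lemma}
\label{lem:trade}
Let $q\geqslant p\geqslant 1$ and $p+q\geqslant 6$. For a unit vector $x\in\mathbb{R}^{p+1}$ put $t:=\sqrt{1-(x\cdot g)^2}$. Then
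\begin{equation*}
G(x)-\frac{9}{10}(q+1)\,t^2\leqslant 1+\frac{1}{q+1}.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $G(x)>1$. Decompose $x$ as in \eqref{eq:split}. Since $G(\pm e)=0$, the number $R:=1-B^2$ is positive. The unit vector $\hat x:=(x-Be)/\sqrt R$ is orthogonal to $e$, and its differences are $\hat y_j=y_j/\sqrt R$. Hence
\begin{equation*}
G(x)=R^2G(\hat x)-R(1-R)\sum_j\hat y_j^2.
\end{equation*}
In particular $G(\hat x)>0$. Also $\hat y_j^2\leqslant 2$, so $G(\hat x)\leqslant\sum_j\hat y_j^2$, and we get
\begin{equation*}
1<G(x)\leqslant R(2R-1)\,G(\hat x).
\end{equation*}
By Lemma \ref{lem:quartic}, $G(\hat x)\leqslant 2$. It follows that $R>\frac34$, that is, $B^2<\frac14$. Therefore
\begin{equation*}
0<R(2R-1)=1-3B^2+2B^4\leqslant 1-\tfrac52B^2.
\end{equation*}
Lemma \ref{lem:quartic} also gives $G(\hat x)\leqslant\kappa+c_pU/R$. As $g$ lies in the span of $e$ and $f$, we have $U\leqslant t^2$. Thus
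\begin{equation}
G(x)\leqslant\kappa\left(1-\tfrac52B^2\right)+c_pt^2.
\label{eq:Gbound}
\end{equation}

We claim that
\begin{equation}
\tfrac{9}{10}(q+1)-c_p\geqslant\tfrac53\kappa.
\label{eq:constants}
\end{equation}
For $p=1,2,3$ the smallest allowed values of $q$ are $5,4,3$, and \eqref{eq:constants} reads $\frac{27}{5}\geqslant\frac{10}{3}$, $\frac52\geqslant\frac52$ and $\frac{13}{5}\geqslant\frac{20}{9}$. For $p\geqslant 4$ the left side is at least $\frac92$ and the right side is at most $\frac{25}{12}$.

The component of $g$ orthogonal to $x$ has length $t$, so $|g\cdot e|\leqslant|B|+t$. Since $\frac25+\frac35=1$, the Cauchy--Schwarz inequality gives
\begin{equation*}
(g\cdot e)^2\leqslant\tfrac52B^2+\tfrac53t^2.
\end{equation*}
Together with \eqref{eq:Gbound}, \eqref{eq:constants} and Lemma \ref{lem:model}, this yields
\begin{equation*}
G(x)-\tfrac{9}{10}(q+1)t^2\leqslant\kappa\left(1-\tfrac52B^2-\tfrac53t^2\right)\leqslant\kappa\left(1-(g\cdot e)^2\right)=\kappa(g\cdot f)^2=1+\frac{1}{q+1}.
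\end{equation*}
\end{proof}

\item \textbf{Induction on $N$:}
Let $N\geqslant 5$, assume the inequality for $N-1$, and suppose that some state has $\sum_j s_j^2>C_N$. Discarding qubit $j$, we see that
\begin{equation*}
s_j^2>C_N-C_{N-1}=
\begin{cases}
1, & N\text{ odd},\\
1-\frac{4}{m(m+1)}\geqslant\frac23, & N=2m,
\end{cases}
\qquad j=1,\dots,N.
\end{equation*}
So every $s_j$ is either positive or lies in $[-1,-\frac45]$, and for odd $N$ all of them are positive. Renumber the qubits so that $P=\{1,\dots,p\}$ carries the positive correlations and $Q$ the $q=N-p$ negative ones. We have $p\geqslant 1$, since otherwise $\sum_j s_j^2\leqslant N$.

\begin{itemize}
\item Let $p>q$. Then $p\geqslant\lfloor N/2\rfloor+1$. Also $p\geqslant 4$, because $p=5$ when $N=5$. Discard $Q$ and apply Theorem \ref{th:lm} to $\sum_{j\in P}2s_jh_j$. It has a top unit eigenvector in the space $W_1$ of these $p+1$ qubits. Let its correlations be $s_j'$. By \eqref{eq:one} and Lemma \ref{lem:quartic},
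\begin{equation*}
\sum_{j\in P}s_j^2\leqslant\sum_{j\in P}\left(2s_js_j'-s_j^2\right)\leqslant\sum_{j\in P}(s_j')^2\leqslant p+4+\frac4p.
\end{equation*}
The qubits of $Q$ contribute at most $q$. So $\sum_j s_j^2\leqslant N+4+\frac4p\leqslant C_N$.

\item Let $p\leqslant q$. Then $N\geqslant 6$ and $q+1\geqslant\lfloor N/2\rfloor+1$. On the interval $[-1,-\frac45]$ the function $s^2$ lies below its chord $1-\frac95(1+s)$. Take $H$ as in \eqref{eq:H} with $w_j=2s_j$ and $\mu=\frac95$. By Theorem \ref{th:lm} it has a top unit eigenvector $x\in W$. Let its correlations be $s_j'$. The expectation of $H$ in our state is at most its expectation in $x$. So, by Lemmas \ref{lem:model} and \ref{lem:trade},
\begin{align*}
\sum_{j=1}^N s_j^2&\leqslant\sum_{j\in P}s_j^2+q-\frac95\sum_{j\in Q}(1+s_j)\\
&\leqslant\sum_{j\in P}\left(2s_js_j'-s_j^2\right)+q-\frac95\sum_{j\in Q}(1+s_j')\\
&\leqslant\sum_{j\in P}(s_j')^2+q-\frac95\sum_{j\in Q}(1+s_j')\\
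&=N+4\left(G(x)-\frac{9}{10}(q+1)t^2\right)\leqslant N+4+\frac{4}{q+1}\leqslant C_N.
\end{align*}
\end{itemize}
Both cases contradict our assumption, so the inequality holds for all $N$.

\item \textbf{The bound is attained:}
For $N=2$ take a singlet on qubits $0,1$ and the maximally mixed state on qubit $2$. Then $s=(3,0)$.

For $N\neq 2$ put $p:=\lfloor N/2\rfloor+1$ and $q:=p-1$, and take the vector $g$ on $2p$ qubits. It has total spin $0$, so it is invariant under rotations. (This is the telecloning state of \cite{Telecloning}, which encodes the optimal $1\to p$ cloner of Gisin and Massar \cite{GisinMassar}.) If $N$ is odd, then $2p=N+1$. If $N$ is even, discard one qubit of $Q$. In both cases \eqref{eq:g} gives
\begin{equation*}
\sum_j s_j^2=p\left(1+\frac2p\right)^2+N-p=C_N.
\end{equation*}

\end{enumerate}
\end{proof}

\section{An $n$-qubit Volume Monogamy Inequality}

Let $\rho$ be a state of the qubits $0,1,\dots,n-1$, with reduced states $\rho_0$ and $\rho_{0j}$. The steering ellipsoid $\mathcal{E}_j$ consists of the Bloch vectors of the states
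\begin{equation*}
\frac{\Tr_0\left[(E\otimes I)\rho_{0j}\right]}{\Tr(E\rho_0)},\qquad E\geqslant 0,\quad\Tr(E\rho_0)>0.
\end{equation*}
Its normalized volume $v_j$ is the product of its three semiaxes, some of which may be zero. Theorem \ref{th:main} controls their sum, so it restricts flat ellipsoids as well.

\begin{corollary}
\label{cor:axes}
Let $n\geqslant 2$, and let $\ell_j$ be the sum of the semiaxes of $\mathcal{E}_j$. Then
\begin{equation*}
\ell_1^2+\dots+\ell_{n-1}^2\leqslant C_{n-1}.
\end{equation*}
\end{corollary}
\begin{proof}
If $\rho_0$ is pure, then qubit $0$ is uncorrelated with the rest and each $\mathcal{E}_j$ is a point. Otherwise we pass to the canonical state, as in \cite{Ellipsoids,Conjecture}: we replace $\rho$ by $F\rho F$, where $F:=(2\rho_0)^{-1/2}$ acts on qubit $0$. The map $E\mapsto FEF$ is a bijection of the cone of positive operators, so none of the ellipsoids changes. Now $\rho_0=\frac12I$.

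Let $\beta_j$ be the Bloch vector of qubit $j$, and let $T_j$ be the $3\times 3$ matrix with entries $\Tr\big(\rho\,\sigma_a^{(0)}\sigma_b^{(j)}\big)$. Up to a positive factor, $E=I+r\cdot\sigma$ with $|r|\leqslant 1$. Hence
\begin{equation}
\mathcal{E}_j=\left\{\beta_j+T_j^Tr:\ |r|\leqslant 1\right\},
\label{eq:ellipsoid}
\end{equation}
and the semiaxes of $\mathcal{E}_j$ are the singular values of $T_j$.

By the polar decomposition there is an orthogonal matrix $O_j$ with $T_jO_j=(T_jT_j^T)^{1/2}$. The dimension is odd, so one of $\pm O_j$ is a rotation. Therefore a unitary on qubit $j$ alone replaces $T_j$ by $\pm(T_jT_j^T)^{1/2}$, and it leaves the other matrices $T_i$ unchanged. After applying all these unitaries we have a state with
\begin{equation*}
|s_j|=|\Tr T_j|=\ell_j,\qquad j=1,\dots,n-1.
\end{equation*}
Theorem \ref{th:main} with $N=n-1$ completes the proof.
\end{proof}

\begin{theorem}
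\label{th:volume}
\textbf{(Cheng--Milne--Hall--Wiseman conjecture; the sharp $n$-qubit inequality.)}
For $n\geqslant 4$, every state of $n$ qubits satisfies
\begin{equation*}
v_1^{2/3}+\dots+v_{n-1}^{2/3}\leqslant\frac19\left(n+3+\frac{4}{\lceil n/2\rceil}\right),
\end{equation*}
and some state attains equality. In particular, \eqref{eq:conjecture} holds for all mixed states of four qubits.
\end{theorem}
\begin{proof}
\begin{enumerate}
\item \textbf{From semiaxes to volumes:}
The right side equals $\frac19C_{n-1}$, because $\lfloor\frac{n-1}{2}\rfloor+1=\lceil\frac n2\rceil$. By the inequality of arithmetic and geometric means, $v_j^{1/3}\leqslant\frac13\ell_j$. So Corollary \ref{cor:axes} gives
\begin{equation*}
\sum_j v_j^{2/3}\leqslant\frac19\sum_j\ell_j^2\leqslant\frac19C_{n-1}.
\end{equation*}
For $n=4$ this is $\frac19C_3=1$.

\item \textbf{Equality for balls:}
Take the rotation invariant state of Theorem \ref{th:main}. It has $\rho_0=\frac12I$ and $T_j=-\frac{s_j}{3}I$. By \eqref{eq:ellipsoid}, $\mathcal{E}_j$ is a ball of radius $\frac{|s_j|}{3}$, and
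\begin{equation*}
\sum_j v_j^{2/3}=\frac19\sum_j s_j^2=\frac19C_{n-1}.
\end{equation*}
For $n=4$ the radii are $\frac23,\frac23,\frac13$. For $n=5$ they are $\frac59,\frac59,\frac59,\frac13$, and their squares add up to $\frac{28}{27}$.
\end{enumerate}
\end{proof}

\end{document}
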